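\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\PB}{\stackrel{\textstyle\otimes}{,}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\E}{\mathsf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\vac}{\langle 0|}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Linear $r$--Matrix Algebra of Arbitrary Rank for Hierarchies of
Separable Particle Systems and Their Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eilbeck, Enol'skii, Kuznetsov and Leykin found a dynamical $r$-matrix for the
$2\times2$ Lax matrices of the polynomial potentials separable in parabolic
coordinates. We extend this structure to matrices of any size $m$. To every
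polynomial $F(z,w)$, monic of degree $m$ in $w$, we attach an $m\times m$ Lax
matrix on a fixed phase space. Its spectral curve is $F$ plus terms containing
the integrals of motion. The $r$-matrix is given in closed form through the
centralizer of the Lax matrix, and so is the extra term in its dynamical
Yang--Baxter equation. The resulting particle systems are completely
integrable. We quantize them for all $m$ and $F$: the commuting operators are
the coefficients of an ordered determinant and are polynomial in the original
variables.
\end{abstract}

\section{Introduction}

The Poisson brackets of a Lax matrix are encoded in a classical $r$-matrix
\cite{sts}, which in general depends on the point of phase space as well as on
the spectral parameters \cite{maillet,bv}. Such dynamical $r$-matrices are known
explicitly for few families of systems. One is the Calogero--Moser family (see
\cite{skl94}). Another was found by Eilbeck, Enol'skii, Kuznetsov and Leykin
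\cite{eekl} for the hierarchy of polynomial potentials separable in parabolic
coordinates. Free motion in these coordinates has a $2\times2$ Lax matrix
obeying the standard algebra
\begin{equation}
\{L_1(x)\PB L_2(y)\}=\Big[\frac{P}{x-y},L_1(x)+L_2(y)\Big],\label{std}
\end{equation}
where $P$ is the permutation matrix, $L_1=L\otimes I$ and $L_2=I\otimes L$. A
potential of high degree adds a polynomial to one entry of $L$ and a dynamical
term to the $r$-matrix.

The construction was carried over to ellipsoidal coordinates in \cite{eekt}.
Kulish, Rauch-Wojciechowski and Tsiganov \cite{krt} allowed an arbitrary
deforming function and non-rational $r$-matrices. B{\l}aszak and Doma\'nski
\cite{bd} gave Lax pairs for all St\"ackel systems of Benenti type. In all these
papers the matrices are $2\times2$, and the curve is quadratic in the momentum.
The authors of \cite{eekt} asked for the Lie-algebraic origin of their algebra,
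and for an analogue with larger matrices, with the Gelfand--Dickey hierarchies
in mind.

The closest step in that direction known to us is due to Tsiganov \cite{ts}. He
wrote down a rational map of $3\times3$ Lax matrices which shifts the
determinant by a given function, and proposed similar maps and their
truncations for $sl(N)$. He stated that the $3\times3$ image has a dynamical
$r$-matrix, but gave no formula or proof. Vanhaecke \cite{van} attached
integrable systems to arbitrary plane curves, with Lax equations in the
hyperelliptic case. The systems of Beauville \cite{beau} have Lax matrices of
any size, but their number of degrees of freedom is tied to the genus of the
curve. In the hierarchy of \cite{eekl} this number stays fixed while the genus
grows.

Here we construct such hierarchies for every $m$. We start from an $m\times m$
Lax matrix of Gaudin type and add to its last row the unique polynomial row
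which gives the spectral curve a prescribed leading part $F(z,w)$. Let
$e_1,\dots,e_m$ be the standard columns and $E_{ab}$ the matrix units. Among the
matrices commuting with the new Lax matrix $L(z)$, exactly one sends $e_m$ to
$e_a$. Let $G_a(z)$ be its polynomial part at $z=\infty$. Our main result is
that
\begin{equation}
\{L_1(x)\PB L_2(y)\}=[r_{12}(x,y),L_1(x)]-[r_{21}(y,x),L_2(y)],\label{alg}
\end{equation}
where $r_{21}(y,x)=Pr_{12}(y,x)P$ and
\begin{equation}
r_{12}(x,y)=\frac{P}{x-y}+\sum_{a=1}^{m-1}\frac{G_a(x)-G_a(y)}{x-y}\otimes E_{ma}.
\label{rmat}
\end{equation}
This matrix solves the dynamical Yang--Baxter equation
\begin{align}
&[r_{12}(x,y),r_{13}(x,z)]+[r_{12}(x,y),r_{23}(y,z)]+[r_{32}(z,y),r_{13}(x,z)]
\nonumber\\
&\quad+\{L_2(y)\PB r_{13}(x,z)\}-\{L_3(z)\PB r_{12}(x,y)\}\nonumber\\
&\quad+[c_{123}(x,y,z),L_2(y)]-[c_{132}(x,z,y),L_3(z)]=0,\label{ybe}
\end{align}
of the general form proposed by Sklyanin \cite{skl94}, with an explicit tensor
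$c$. For $m=2$ one recovers both the $r$-matrix and the tensor $c$ of
\cite{eekl}. The inductions over the hierarchy used there are replaced by a
splitting of the loop algebra into three subspaces, which identifies the
Lie-algebraic origin of the dynamical term.

Our second result is the quantization of all these systems. For the undeformed
Gaudin model the commuting operators are due to Feigin, Frenkel and Reshetikhin
\cite{ffr} and to Talalaev \cite{tal}. Irregular singular points are treated in
\cite{ryb,fft}. For an arbitrary curve, commuting operators can be written in
separated variables \cite{bt,er}, where they have denominators. Ours are
polynomials in the original variables.

\section{The Hierarchy in Arbitrary Rank}

In this section we describe the phase space, construct the Lax matrix for each
$F$, and count the integrals of motion.

\subsection{The Phase Space}

All series are Laurent series in $z^{-1}$. We write $f_+$ for the polynomial
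part of $f$, $f_-=f-f_+$, and $\res f$ for the coefficient of $z^{-1}$. Let
$m\ge2$ and $e=e_m$. Put
\begin{gather*}
\g=gl_m((z^{-1})),\qquad \g_+=gl_m[z],\qquad \langle A,B\rangle=\res\tr AB,\\
\p=\{S\in gl_m:\ Se=0\},\qquad \p_-=z^{-1}\p[[z^{-1}]].
\end{gather*}
We call the first $m-1$ rows of a matrix its \emph{upper rows}. For $S\in\p$,
$\tr SX$ involves only the upper rows of $X$.

\begin{lemma}\label{lin}
Let $e$ be a cyclic vector of a matrix $X$ over a field.

{\rm(a)} For each column $v$ there is a unique matrix $\Gamma(v)$ commuting
with $X$ such that $\Gamma(v)e=v$. It is a polynomial in $X$.

{\rm(b)} The upper rows of $[S,X]$ give a linear bijection from $\p$ to the
space of $(m-1)\times m$ matrices.
\end{lemma}

\noindent{\bf Proof.} Part (a) is standard. If $S\in\p$ and $[S,X]=eu$ for a row
$u$, then $uv=\tr\Gamma(v)[S,X]=0$ for all $v$. So $S$ commutes with $X$, and
$S=\Gamma(Se)=0$. The two spaces in (b) have equal dimension. \hfill$\Box$

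\medskip
Fix an integer $k\ge0$ and a matrix $J=\sum_{a<m}\kappa_aE_{a,a+1}$ with all
$\kappa_a\ne0$. A \emph{seed} on a Poisson manifold $\cM$ is a matrix series
\[
L^0(z)=Jz^k+O(z^{k-1}),\qquad\text{with last row } O(z^{-1}),
\]
whose coefficients are functions on $\cM$ satisfying
\begin{equation}
\{\langle A,L^0\rangle,\langle B,L^0\rangle\}
=\langle L^0,[A_-,B_-]-[A_+,B_+]\rangle,\qquad A,B\in\g_+\oplus\p_-.\label{seed}
\end{equation}
These are the relations (\ref{std}) for all coefficients except the polynomial
part of the last row. Hence any solution of (\ref{std}) whose constant leading
coefficient has a cyclic vector gives a seed: one brings that coefficient to
companion form and erases the polynomial part of the last row.

The basic example is the particle phase space $\cM_{k,n}$, with
\begin{equation}
L^0(z)=Jz^k+\sum_{l=0}^{k-1}X_lz^l+\sum_{i=1}^n\frac{\xi_i\eta_i}{z-a_i}.
\label{part}
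\end{equation}
Here the $a_i$ are distinct numbers. The columns $\xi_i$ and rows $\eta_i$ are
canonical, $\{\eta_{ib},\xi_{jc}\}=\delta_{ij}\delta_{bc}$. Each $X_l$ has zero
last row, and its upper rows are coordinates with the brackets (\ref{seed}).
The matrix of these brackets is block anti-triangular, with the form
$\tr J[S,S']$ on $\p$ along the anti-diagonal. By Lemma \ref{lin}(b) this form
is non-degenerate. So $\cM_{k,n}$ is symplectic, of dimension $km(m-1)+2mn$.

\subsection{The Lax Matrix}

A member of the hierarchy is specified by a polynomial
\[
F(z,w)=w^m+\sum_{j=0}^{m-1}F_j(z)w^j,\qquad F_j\in\mathbb C[z].
\]
Put $d_j=k(m-1-j)$, and let $\nu$ be the largest of the numbers $k$ and
$\deg F_j-d_j$.

\begin{prop}\label{lax}
There is exactly one polynomial row $u(z)$ such that the matrix $L=L^0+eu$ has
the characteristic polynomial
\begin{equation}
\det(w-L(z))=w^m+\sum_{j=0}^{m-1}\chi_j(z)w^j,\qquad
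\chi_j-F_j=O(z^{d_j-1}).\label{curve}
\end{equation}
Its degree is at most $\nu$, and its coefficients are polynomials in those of
$L^0$.
\end{prop}

\noindent{\bf Proof.} Write the adjugate matrix as
$\operatorname{adj}(w-L)=\sum_jC_j(z)w^j$, and put $\psi_j=C_je$. The column
$\psi=\sum_j\psi_jw^j$ consists of the cofactors of the last row of $w-L$. It
therefore depends only on the upper rows, which are those of $L^0$, and
\begin{equation}
\det(w-L)=\det(w-L^0)-u\psi.\label{rank1}
\end{equation}
Let $K(z)$ be the matrix with columns $z^{-d_j}\psi_j$, $j=0,\dots,m-1$. Since
$\psi_j$ is homogeneous of degree $m-1-j$ in the upper rows,
$K=K_\infty+O(z^{-1})$, where $K_\infty$ is built in the same way from $J$. The
matrix $K_\infty$ is diagonal and invertible. So $K^{-1}$ is a power series in
$z^{-1}$ whose coefficients are polynomials in those of $L^0$.

Let $\chi^0_j$ be the coefficients of $\det(w-L^0)$, and let $f$ be the row with
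entries $z^{-d_j}(\chi_j^0-F_j)=O(z^\nu)$. By (\ref{rank1}), condition
(\ref{curve}) says that $f-uK=O(z^{-1})$. Its only polynomial solution is
\begin{equation}
u=(fK^{-1})_+.\label{u}
\end{equation}
\hfill$\Box$

\medskip
Prescribing a characteristic polynomial by changing one row is the pole
placement of control theory \cite{kai}. Taking the polynomial part in
(\ref{u}) generalizes the truncation used for $m=2$ in \cite{krt}.

Since $K$ is invertible, $e$ is a cyclic vector of $L$ over the field of Laurent
series. From now on $\Gamma(v)$ denotes the matrix of Lemma \ref{lin}(a) for
$X=L$. It is linear in $v$ over this field, and $\Gamma(\psi_j)=C_j$. Thus
\begin{equation}
\Gamma(e_a)=\sum_{j=0}^{m-1}z^{-d_j}C_j\,(K^{-1})_{ja},\qquad
G_a=\big(\Gamma(e_a)\big)_+ .\label{gamma}
\end{equation}
For $Z\in\g$ define a row $\theta(Z)$ by $\theta(Z)v=\tr\Gamma(v)Z$. Note that
$\theta(eu')=u'$ for any row $u'$.

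\begin{lemma}\label{pf}
For every tangent vector $\delta$ to $\cM$ we have $\theta(\delta L)=O(z^{-1})$.
\end{lemma}

\noindent{\bf Proof.} We have
$\delta\chi_j=-\tr C_j\delta L=-\theta(\delta L)\psi_j$. By (\ref{curve}) this
is $O(z^{d_j-1})$. Hence $\theta(\delta L)K=O(z^{-1})$. \hfill$\Box$

\subsection{Integrability}

On $\cM_{k,n}$ the residues of $L$ have rank at most one, so the spectral curve
has the form
\begin{equation}
\det(w-L(z))=F(z,w)+\sum_{j=0}^{m-1}\Big(\sum_{l=0}^{d_j-1}H_{jl}z^l
+\sum_{i=1}^n\frac{H^{(i)}_j}{z-a_i}\Big)w^j.\label{ints}
\end{equation}
The functions $H_{jl}$, $H_j^{(i)}$ are polynomials on $\cM_{k,n}$. Their number
is $km(m-1)/2+mn$, which is half the dimension, whatever $F$ is.

\begin{prop}\label{integ}
{\rm(a)} For any seed, the coefficients of the $\chi_j$ are in involution. If
$H=-\res g\chi_j$ with a numerical series $g$, then
\begin{equation}
\{H,L\}=[M,L],\qquad M=\Big(\Gamma\big((g\psi_j)_+\big)\Big)_+.\label{laxeq}
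\end{equation}

{\rm(b)} On $\cM_{k,n}$ the functions $H_{jl}$, $H^{(i)}_j$ are independent for
every $F$.
\end{prop}

Part (a) will be deduced from the $r$-matrix algebra in \S3.1.

\medskip
\noindent{\bf Proof of (b).} It suffices to find one point where the
differentials are independent. Consider points with all $\eta_i=0$ and
$\xi_i=e$. There $L$ is the polynomial Lax matrix of $\cM_{k,0}$. Taking the
residue of (\ref{ints}) at $a_i$ we find
$dH^{(i)}_j=-d\eta_i\,\psi_j(a_i)$. These $mn$ forms involve only the $d\eta_i$.
They are independent if $e$ is cyclic for each $L(a_i)$, which holds at a
generic point of $\cM_{k,0}$. So it remains to treat the case $n=0$, $k\ge1$.

Take $X_0={\rm diag}(t_1,\dots,t_{m-1},0)$ and $X_l=0$ for $l>0$. For $z\neq0$
the vector $e$ is cyclic for $L(z)$. The matrix $L(0)$ is triangular, with
eigenvalues $t_1,\dots,t_{m-1}$ and $-F_{m-1}(0)-\sum t_a$. We choose the $t_a$
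so that these are distinct. Then the minimal polynomial of $L(z)$ has degree $m$
for every $z\in\mathbb C$, so $C_0(z),\dots,C_{m-1}(z)$ are linearly independent
for every $z$. Consequently the $\mathbb C[z]$-linear map
$Z\mapsto(\tr C_jZ)_j$ from $gl_m[z]$ to $\mathbb C[z]^m$ is onto.

Given polynomials $h_j$ with $\deg h_j<d_j$, choose $Z\in gl_m[z]$ with
$-\tr C_jZ=h_j$. Adding $[Sz^l,L]$ to $Z$, with $S\in\p$, does not change these
traces. It changes the upper rows of $Z$ by those of $z^{l+k}[S,J]$ plus terms
of lower degree. By Lemma \ref{lin}(b) we may therefore assume that the upper
rows of $Z$ have degree less than $k$. They are then the upper rows of
$\delta L$ for some tangent vector $\delta$, so $Z-\delta L=eu'$ with a
polynomial row $u'$. Now $\theta(Z)\psi_j=-h_j$ gives $\theta(Z)=O(z^{-1})$.
By Lemma \ref{pf}, $u'=\theta(Z-\delta L)=O(z^{-1})$, so $u'=0$. Hence
$\delta\chi_j=h_j$, and the differential of $(H_{jl})$ is onto. \hfill$\Box$

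\section{The $r$--Matrix Algebra}

In this section we prove (\ref{alg}) and (\ref{ybe}) for an arbitrary seed, and
then give examples.

\subsection{The Poisson Brackets}

For $A\in\g$ put
\[
\rho A=A_-+\big(\Gamma(A_-e)\big)_+,\qquad A^\sharp=A-\rho A,\qquad
A^\flat=A_--\big(\Gamma(A_-e)\big)_- .
\]
Since $\Gamma(v)e=v$, we have $A^\flat e=0$. Thus
\begin{equation}
A=A^\sharp+A^\flat+\Gamma(A_-e),\qquad A^\sharp\in\g_+,\quad A^\flat\in\p_-,
\label{split}
\end{equation}
and the last summand commutes with $L$. The operator $\rho$ is the projection
along $\g_+$ onto the sum of the last two components. In the usual scheme
\cite{sts} the complement to $\g_+$ is fixed. Here it moves with the centralizer
of $L$, and this is the source of the dynamical term.

\begin{prop}\label{pois}
The matrix $L$ of Proposition \ref{lax} satisfies (\ref{alg}) with the
$r$-matrix (\ref{rmat}).
\end{prop}

\noindent{\bf Proof.} We expand $1/(x-y)$ for $|x|>|y|$ and pair both sides of
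(\ref{alg}) with $A(x)\otimes B(y)$, where $A,B\in\g$ are numerical. For a
polynomial $G$ and a series $b$ one checks on monomials that
\[
\res_y\frac{G(x)-G(y)}{x-y}\,b(y)=(Gb_-)_+(x).
\]
Also $\tr E_{ma}B=(Be)_a$ and $G_m=I$. It follows that
\begin{equation}
\begin{aligned}
\res_y\tr_2\,r_{12}(x,y)B_2(y)&=(\rho B)(x),\\
\res_x\tr_1\,r_{21}(y,x)A_1(x)&=-A^\sharp(y).
\end{aligned}\label{kernel}
\end{equation}
So (\ref{alg}) is equivalent to
\begin{equation}
\begin{aligned}
\{\langle A,L\rangle,\langle B,L\rangle\}
&=\langle L,[A,\rho B]-[A^\sharp,B]\rangle\\
&=\langle L,[\rho A,\rho B]-[A^\sharp,B^\sharp]\rangle.
\end{aligned}\label{opform}
\end{equation}

Fix a point of $\cM$ and decompose $A$ by (\ref{split}) at that point. For any
tangent vector $\delta$, Lemma \ref{pf} gives
\[
\langle\Gamma(A_-e),\delta L\rangle=\res\theta(\delta L)A_-e=0 .
\]
A matrix $eu'$ with polynomial $u'$ pairs to zero with both $\g_+$ and $\p_-$.
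Therefore
\[
\delta\langle A,L\rangle=\langle A^\sharp+A^\flat,\delta L^0\rangle .
\]
The same holds for $B$. A Poisson bracket at a point depends only on the
differentials there, so (\ref{seed}) gives
\[
\{\langle A,L\rangle,\langle B,L\rangle\}
=\langle L^0,[A^\flat,B^\flat]-[A^\sharp,B^\sharp]\rangle .
\]
The two commutators lie in $\p_-$ and $\g_+$, so we may replace $L^0$ by $L$.
Finally, $\rho A-A^\flat$ and $\rho B-B^\flat$ commute with $L$, whence
$\langle L,[A^\flat,B^\flat]\rangle=\langle L,[\rho A,\rho B]\rangle$. This
proves (\ref{opform}). \hfill$\Box$

\medskip
The operator adjoint to $A\mapsto A^\sharp$ is
$\tau Z=Z_--e\big(\theta(Z_-)\big)_+$. Hence the first line of (\ref{opform})
says that
\begin{equation}
\delta_BL:=\{L,\langle B,L\rangle\}=[\rho B,L]+\tau[L,B].\label{field}
\end{equation}

\noindent{\bf Proof of Proposition \ref{integ}(a).} At a given point
$dH=\langle B,dL\rangle$ with $B=gC_j=\Gamma(g\psi_j)$, which commutes with $L$.
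By (\ref{field}), $\{H,L\}=-[\rho B,L]=[B^\sharp,L]$, and
\[
B^\sharp=\big(\Gamma(Be)-\Gamma(B_-e)\big)_+=\big(\Gamma(B_+e)\big)_+=M .
\]
This is (\ref{laxeq}). A Lax flow preserves every $\chi_i$, which gives the
involutivity. \hfill$\Box$

\subsection{The Yang--Baxter Equation}

For fixed $v$, $\Gamma(v)$ is a rational function of the entries of $L$. Let
$D_Z\Gamma(v)$ be its derivative in the direction $Z$. We need two facts.

First, $\Gamma$ is equivariant under conjugation by matrices fixing $e$. Hence
\begin{equation}
D_{[S,L]}\Gamma(v)=[S,\Gamma(v)]-\Gamma(Sv)\qquad\text{if } Se=0.\label{equiv}
\end{equation}
Second, in (\ref{gamma}) the matrix $K$ does not involve the last row of $L$,
and $C_j$ is affine in that row. The coefficient of a last-row entry in $C_j$ is
homogeneous of degree $m-2-j$ in the upper rows, so it is $O(z^{d_j-k})$. Hence
\begin{equation}
D_{eu'}\Gamma(v)=O(z^{-k})\qquad\text{if } u'=O(1),\ v=O(1).\label{small}
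\end{equation}

The direction $Z-e\theta(Z)$ is annihilated by $\theta$, so it preserves the
characteristic polynomial. Put
\[
T(Z,v)=D_{Z-e\theta(Z)}\Gamma(v).
\]
Let $f[x,y,z]$ denote the second divided difference of a polynomial $f$, and
define
\begin{equation}
c_{123}(x,y,z)=\sum_{a,b,l=1}^m\big(T(E_{ab},e_l)\big)_+[x,y,z]
\otimes E_{ba}\otimes E_{ml}.\label{c}
\end{equation}
The tensor $c_{132}(x,z,y)$ is obtained by exchanging the last two spaces and
their spectral parameters.

\begin{prop}\label{yb}
The $r$-matrix (\ref{rmat}) and the tensor (\ref{c}) satisfy (\ref{ybe}).
\end{prop}

\noindent{\bf Proof.} We expand for $|x|>|y|>|z|$ and contract (\ref{ybe}) with
numerical $B(y)$ and $C(z)$ in the second and third spaces. Put $\beta=B_-e$ and
$\gamma=C_-e$. By (\ref{kernel}), the first line of (\ref{ybe}) becomes
\[
[\rho B,\rho C]+\rho[\rho C,B]+\rho[B^\sharp,C]=[\rho B,\rho C]^\sharp ,
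\]
where we used $\rho[B^\sharp,C^\sharp]=0$. Now
\[
[\rho B,\rho C]=[B^\flat,C^\flat]+[B^\flat,\Gamma(\gamma)]-[C^\flat,\Gamma(\beta)],
\]
and the first term lies in $\p_-$, where $\sharp$ vanishes. Since
$[B^\flat,\Gamma(\gamma)]e=B^\flat\gamma$ has no polynomial part, (\ref{equiv})
gives
\[
[B^\flat,\Gamma(\gamma)]^\sharp
=\big([B^\flat,\Gamma(\gamma)]-\Gamma(B^\flat\gamma)\big)_+
=\big(D_{[B^\flat,L]}\Gamma(\gamma)\big)_+ .
\]
As $[B^\flat,L]=[\rho B,L]$, the first line contributes
\[
\big(D_{[\rho B,L]}\Gamma(\gamma)-D_{[\rho C,L]}\Gamma(\beta)\big)_+ .
\]
The second line of (\ref{ybe}) contributes
\[
-\delta_B(\rho C)+\delta_C(\rho B)
=\big(-D_{\delta_BL}\Gamma(\gamma)+D_{\delta_CL}\Gamma(\beta)\big)_+ .
\]
By (\ref{field}), the sum of the two lines is
\[
\big(-D_{\tau[L,B]}\Gamma(\gamma)+D_{\tau[L,C]}\Gamma(\beta)\big)_+ .
\]
For any $Z$ we have $\tau Z=Z_--e\theta(Z_-)+e\big(\theta(Z_-)\big)_-$. By
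(\ref{small}) the last summand does not contribute to the polynomial part. So
the sum equals
\begin{equation}
-\big(T([L,B]_-,\gamma)\big)_++\big(T([L,C]_-,\beta)\big)_+ .\label{defect}
\end{equation}

It remains to contract the third line. The second divided difference of $z^n$
is the sum of all monomials of degree $n-2$ in $x,y,z$. Therefore the
contraction of $c_{123}$ with $Z(y)$ and $C(z)$ is
$\big(T(Z_-,\gamma)\big)_+$. Contracting $[c_{123},L_2]$ with $B$ amounts to
taking $Z=[L,B]$, and similarly for the other term. So the third line cancels
(\ref{defect}). \hfill$\Box$

\medskip
We collect Propositions \ref{lax}--\ref{yb} in one statement.

\begin{theorem}
For every $m\ge2$, every seed $L^0$ and every polynomial $F(z,w)$ monic of
degree $m$ in $w$, the Lax matrix $L=L^0+e(fK^{-1})_+$ has the spectral curve
(\ref{curve}) and obeys the linear algebra (\ref{alg}). Its $r$-matrix is given
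by (\ref{rmat}) and (\ref{gamma}), and solves the dynamical Yang--Baxter
equation (\ref{ybe}) with the tensor (\ref{c}). On $\cM_{k,n}$ the coefficients
of the spectral curve define a completely integrable system with the Lax
equations (\ref{laxeq}).
\end{theorem}

\subsection{Examples}

By (\ref{gamma}) and (\ref{small}), $\deg G_a\le\nu-k$. For $\nu=k$ we are back
at the standard algebra (\ref{std}). The deformation begins at $\nu=k+1$.

\medskip
\noindent{\it The parabolic hierarchy.} The Lax matrix of \cite{eekl} is
$\left(\begin{smallmatrix}V&U\\W_N&-V\end{smallmatrix}\right)$, where
\[
U=4z+4B-4q_{n+1}-\sum_{i=1}^n\frac{q_i^2}{z+A_i},\qquad
V=2p_{n+1}+\sum_{i=1}^n\frac{p_iq_i}{z+A_i},
\]
and $(W_N)_-=\sum p_i^2/(z+A_i)$. With the bracket
$\{p_i,q_j\}=\frac12\delta_{ij}$ these data form a seed with $m=2$, $k=1$,
$J=4E_{12}$. The curve found in \cite{eekl} is of the form (\ref{curve}) with
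$F=w^2-16z^{N-2}(z+B)^2$. By uniqueness, their matrix is that of Proposition
\ref{lax}. Here
\[
\Gamma(e_1)=\begin{pmatrix}2V/U&1\\W_N/U&0\end{pmatrix},\qquad
G_1=\begin{pmatrix}0&1\\Q_N&0\end{pmatrix},\qquad Q_N=(W_N/U)_+ .
\]
For constant $Z$ one finds $\big(T(Z,e_1)\big)_+=-2(W_N/U^2)_+Z_{12}E_{21}$,
while $8(W_N/U^2)_+=\partial Q_N/\partial q_{n+1}$. Thus
\begin{align*}
r_{12}&=\frac P{x-y}+\frac{Q_N(x)-Q_N(y)}{x-y}E_{21}\otimes E_{21},\\
c_{123}&=-\frac14\frac{\partial Q_N}{\partial q_{n+1}}[x,y,z]\,
E_{21}\otimes E_{21}\otimes E_{21}.
\end{align*}
Up to the normalization of the bracket, these are the formulae of \cite{eekl}.

\medskip
\noindent{\it The H\'enon--Heiles level in any rank.} Let all $\kappa_a=1$ and
$F=w^m-z^{km+1}$. Then $eu=z^{k+1}E_{m1}+O(z^k)$. For the matrix $J+tE_{m1}$ we
have $\Gamma(e_a)=(J+tE_{m1})^{m-a}=J^{m-a}+t(J^{T})^a$. Hence
$G_a=z(J^T)^a+O(1)$, and the $r$-matrix is numerical:
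\[
r_{12}=\frac P{x-y}+\sum_{a=1}^{m-1}(J^T)^a\otimes E_{ma}.
\]

\noindent{\it A dynamical $r$-matrix for $m=3$.} Let $k=0$, $J=E_{12}+E_{23}$,
$L^0=J+Sz^{-1}+O(z^{-2})$ and $F=w^3-z^2$. Then
\[
u=\big(z^2-(S_{12}+S_{23})z,\ -S_{13}z,\ 0\big)+O(1),
\]
and (\ref{gamma}) gives
$r_{12}=P/(x-y)+\alpha_1\otimes E_{31}+\alpha_2\otimes E_{32}$ with
\begin{align*}
\alpha_1&=(x+y-2S_{12}-S_{23})E_{21}+(x+y-S_{12}-2S_{23})E_{32}\\
&\quad+(S_{11}-S_{22})E_{31}+S_{13}(E_{11}-E_{22}),\\
\alpha_2&=(x+y-S_{12}-2S_{23})E_{31}-S_{13}(E_{21}+2E_{32}).
\end{align*}
In contrast with the parabolic hierarchy, the entries of this $r$-matrix do not
Poisson commute with each other.

\section{Separation of Variables and Quantization}

\subsection{The Separation Variables}

In Sklyanin's method the separation variables of a Gaudin model are the points
$(\lambda_i,\mu_i)$ at which the column
$\psi(z,w)=\operatorname{adj}(w-L(z))e$ vanishes. See \cite{skl95,ahh,gekh} for
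their canonical brackets. Our deformation does not change $\psi$, so these
functions on phase space are the same for all $F$. The identity
$(w-L)\psi=\det(w-L)e$ shows that the points lie on the deformed curve. The
separation equations are therefore obtained by equating (\ref{ints}) to zero at
$(z,w)=(\lambda_i,\mu_i)$.

For the first example above, the $\lambda_i$ are the parabolic coordinates. For
$m\geq3$ they depend in general on the momenta as well, and so do the terms
which $F$ adds to the Hamiltonians. The quantization below does not use these
variables.

\subsection{Commuting Operators}

Let $\hbar\ne0$. Let $\cA$ be the associative algebra generated by the
coefficients of a seed $\hat L^0$ with leading term $Jz^k$, the commutators
being $-\hbar$ times the right-hand side of (\ref{seed}). For instance, the
polar part of $\hat L^0$ can be represented as in (\ref{part}) with
$\eta_{ib}=-\hbar\,\partial/\partial\xi_{ib}$. Put $w=\hbar\partial_z$. For
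$\hat L=\hat L^0+e\hat u$ consider the row determinant
\begin{equation}
\begin{aligned}
\operatorname{rdet}(w-\hat L)
&=\sum_\sigma\operatorname{sgn}\sigma\,(w-\hat L)_{1\sigma(1)}\cdots
(w-\hat L)_{m\sigma(m)}\\
&=w^m+\sum_{j=0}^{m-1}\hat\chi_j(z)w^j .
\end{aligned}\label{rdet}
\end{equation}

\begin{theorem}
For every $F$ there is exactly one row $\hat u(z)$ of polynomials with
coefficients in $\cA$ such that $\hat\chi_j-F_j=O(z^{d_j-1})$ for all $j$. For
this row, all coefficients of all the series $\hat\chi_j(z)$ commute. At
$\hbar=0$ the formulae for $\hat u$ and $\hat\chi_j$ become those of Proposition
\ref{lax}.
\end{theorem}

For $\nu=k$ this is the known quantum Gaudin model \cite{tal,ryb,fft}. As in
\cite{ffr}, the proof uses the centre of the affine algebra at the critical
level. The new ingredient is a module, induced from a character of loops in
$\p$, on which a part of the centre acts freely. The argument for freeness is
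modelled on Kostant's theory of Whittaker modules \cite{kos}. See \cite{alz} for
such modules over affine $sl_2$.

We use the following result. Let $\widehat{gl}_m$ at the critical level have
generators $\E_{ab}[r]$, $r\in\mathbb Z$, with
\begin{align*}
[\E_{ab}[r],\E_{cd}[r']]={}&\delta_{cb}\E_{ad}[r+r']-\delta_{ad}\E_{cb}[r+r']\\
&-r\delta_{r,-r'}(m\delta_{cb}\delta_{ad}-\delta_{ab}\delta_{cd}).
\end{align*}
Put $\E_{ab}(z)=\sum_r\E_{ab}[r]z^{-r-1}$. The normal product is
${:}ab{:}=a_+b+ba_-$, where $a_+$ contains the modes with $r<0$. Longer products
are nested from the right. Expand the column determinant, whose factors stand in
the order of the columns, as
\begin{equation}
{:}\operatorname{cdet}(\partial_z+\E(z)){:}
=\partial_z^m+\sum_{j=0}^{m-1}S_j(z)\partial_z^j.\label{sug}
\end{equation}
Then \emph{the coefficients of the $S_j(z)$ commute with all $\E_{ab}[r]$ in the
completed enveloping algebra} (Chervov and Talalaev \cite{ct}; Chervov and Molev
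\cite[Theorem 3.1 and \S5]{cm}).

\medskip
\noindent{\bf Proof of Theorem 2.}
{\it Step 1: existence and uniqueness.} Expanding (\ref{rdet}) in the last row
gives
\[
\operatorname{rdet}(w-\hat L)=\operatorname{rdet}(w-\hat L^0)
-\sum_a\Psi_a\circ\hat u_a(z),
\]
where the cofactors $\Psi_a$ are differential operators built from the upper
rows. Give $z$ weight $1$ and $w$ weight $k$. Commuting $w$ past $z$ lowers the
weight. So $\Psi_a$ equals $\sum_j(K_\infty)_{aj}z^{d_j}w^j$, which has weight
$k(m-1)$, plus terms of lower weight.

Let $\hat u_a=\sum_lu_{al}z^l$. For $l\ge0$, the coefficient of $z^{d_j+l}w^j$ in
$\sum_a\Psi_a\circ\hat u_a$ is then
\begin{equation}
\sum_a(K_\infty)_{aj}u_{al}
+\big(\text{a left $\cA$-linear combination of the $u_{al'}$, $l'>l$}\big).
\label{tri}
\end{equation}
This holds also when the $u_{al}$ lie in a left $\cA$-module. Since $K_\infty$ is
invertible, the conditions of the theorem determine the $u_{al}$ uniquely by
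descending induction on $l$, and $\deg\hat u\le\nu$. The recursion is polynomial
in $\hbar$, and at $\hbar=0$ it is the classical one.

To prove commutativity we may rescale $\hat L$, $J$ and $F$ so that $\hbar=1$.

\medskip
{\it Step 2: the module.} Fix an integer $s>\nu$. Let $\mathfrak q$ be spanned
by the $\E_{ab}[r]$ with $b<m$, $r\le-k-1$, together with all $\E_{ab}[r]$ with
$r\le-s-1$. It is a subalgebra. It has a character $\varphi$ with
$\varphi(\E_{ab}[-k-1])=-J_{ba}$ for $b<m$, vanishing on the other spanning
elements. Let $N$ be the \emph{right} module of critical level induced from
$\varphi$, with generator $\vac$. By the Poincar\'e--Birkhoff--Witt (PBW)
theorem, $N$ has a basis of vectors $\vac Y$, with $Y$ an ordered monomial in
\begin{itemize}
\item[(i)] $\E_{ab}[r]$, $b<m$, $-k\le r\le-1$;
\item[(ii)] $y_{al}=\E_{am}[-l-1]$, $0\le l<s$;
\item[(iii)] $\E_{ab}[r]$, $r\ge0$,
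\end{itemize}
the three families being taken in this order.

The space $N$ is also a left $\cA$-module. We let the coefficient of $z^{-r-1}$
in $-\hat L^0_{ba}$ act by right multiplication by $\E_{ab}[r]$ if $r\ge0$, and
by
\[
\vac Y\mapsto\vac\,\E_{ab}[r]\,Y\qquad\text{if } r<0,\ b<m .
\]
The second map is a well-defined endomorphism of the right module, because
$[\E_{ab}[r],\mathfrak q]\subset\ker\varphi$. For $r\le-k-1$ it is the scalar
prescribed by the leading term $Jz^k$. The negative modes act with the
commutation relations of $\widehat{gl}_m$, the non-negative ones with the
opposite relations, and the two actions commute. These are the relations of
$\cA$. The algebra $\cA$ has a PBW basis in the generators (i) and (iii).

\medskip
{\it Step 3: the action of the centre.} A coefficient of $S_j(z)$, and also its
commutator with any $\E_{ab}[r]$, is a series $\sum_{n\ge0}x_n$ of the following
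kind. Each $x_n$ is a finite sum of products of at most $m$ modes, with the
negative modes on the left. The total mode number is the same for all $n$, and
the non-negative modes add up to $n$. By the PBW theorem such a series vanishes
in the completed algebra only if every $x_n$ does.

Each vector of $N$ is killed by all sufficiently negative modes, and hence by
$x_n$ for large $n$. So the coefficients of the $S_j$ act on $N$, and by the
result quoted above they are endomorphisms of the right module. Being locally
finite sums of products of modes, they commute with each other and with $\cA$.

Let $a$ be an entry of one of the first $m-1$ columns of $\E(z)$, or a
derivative of such an entry, and let $b$ be a normal product. Then
\[
\vac\,{:}ab{:}=(\vac a_+)b+(\vac b)a_-=a\cdot(\vac b),
\]
where on the right $a$ acts as the corresponding entry of $-(\hat L^0)^T$. In
each term of (\ref{sug}) the factor from the last column stands last. Applying
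this rule repeatedly we get
\begin{equation}
\vac\,{:}\operatorname{cdet}(\partial_z+\E(z)){:}
=\operatorname{rdet}(\partial_z-\hat L^0)\cdot\vac+\sum_a\Psi_a\circ y_a(z),
\label{act}
\end{equation}
where $y_a(z)=\sum_{l<s}\vac y_{al}\,z^l$.

\medskip
{\it Step 4: freeness.} For $0\le j<m$ and $0\le l<s$, let $Z_{jl}$ be the
coefficient of $z^{d_j+l}$ in $S_j(z)-F_j(z)$. We claim that the vectors obtained
by applying the monomials in the $Z_{jl}$ to $\vac$ form a basis of the left
$\cA$-module $N$.

Put
\[
\deg\E_{ab}[r]=r+k+1+s\,\delta_{bm}.
\]
The commutator of two generators has degree less than the sum of their degrees.
The character $\varphi$ is non-zero only in degree $0$. The generators
(i)--(iii) have positive degree, and $\deg y_{al}=k+s-l$. Hence the degree
defines a filtration of $N$, bounded below, for which ${\rm gr}\,N$ is the
polynomial ring in (i)--(iii). The generators of $\cA$ act on it as
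multiplication by the variables (i) and (iii).

A term of $S_j(z)$ with $q$ factors carries $m-j-q$ derivatives. In its
coefficient of $z^{d_j+l}$, the sum of $r+k+1$ over the factors equals
$k-l-(k+1)(m-j-q)$. At most one factor comes from the last column. Thus
$\vac Z_{jl}$ has degree at most $k+s-l$. By (\ref{act}) and (\ref{tri}), its
symbol in this degree is
\[
\bar Z_{jl}=\sum_a(K_\infty)_{aj}y_{al}
+\big(\text{a polynomial in (i), (iii) and the $y_{al'}$, $l'>l$}\big).
\]
Since $(\vac Y)Z_{jl}=(\vac Z_{jl})Y$, the operator $Z_{jl}$ acts on
${\rm gr}\,N$ as multiplication by $\bar Z_{jl}$. The substitution
$y\mapsto\bar Z$ is triangular and invertible. So (i), (iii) and the
$\bar Z_{jl}$ generate ${\rm gr}\,N$ freely, and the claim follows.

\medskip
{\it Step 5: commutativity.} Let $\mathcal I=\sum_{j,l}NZ_{jl}$. It is stable
under $\cA$ and under the coefficients of the $S_j$. By Step 4, $N/\mathcal I$ is
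the free $\cA$-module generated by $\vac$. Define a polynomial row $\hat u$ of
degree less than $s$ by $y_a(z)\equiv-\hat u_a(z)\cdot\vac$ modulo $\mathcal I$.
Then (\ref{act}) becomes
\[
\vac S_j(z)\equiv\hat\chi_j(z)\cdot\vac ,
\]
where the $\hat\chi_j$ are computed from $\hat L^0+e\hat u$.

The coefficient of $z^{d_j+l}$ in $\hat\chi_j-F_j$ vanishes for $0\le l<s$
because $\vac Z_{jl}\in\mathcal I$. It vanishes for $l\ge s$ by the weight count
of Step 1. So $\hat u$ is the row found in Step 1.

Finally, let $S,S'$ be two coefficients of the series $S_j$, and let $h,h'$ be
the corresponding coefficients of the $\hat\chi_j$. Then
\[
\vac SS'\equiv(h\cdot\vac)S'=h\cdot(\vac S')\equiv hh'\cdot\vac .
\]
Since $SS'=S'S$ on $N$, we conclude that $hh'=h'h$. \hfill$\Box$

\medskip
The row $\hat u$ does in general receive quantum corrections. For $m=2$, $k=0$,
$\hat L^0=E_{12}+\hat Sz^{-1}+\cdots$ and $F=w^2-zw$, one finds
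$\hat u=(\hat S_{11}-\hbar,\ z)$. For $k=0$ the algebra $\cA$ is the enveloping
algebra of $gl_m[t]$. Each $F$ then gives a commutative subalgebra of it, which
acts on every tensor product of finite-dimensional evaluation modules.

We have treated only the rational $r$-matrix and deformations at $z=\infty$. The
motion on a sphere, the potentials of negative degree and the trigonometric
case, known for $m=2$ from \cite{eekt,krt}, are not covered. Nor do we identify
our flows with restricted Gelfand--Dickey flows.

\end{document}
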